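\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[scale=.8]{geometry}
\usepackage[colorlinks=true]{hyperref}
\parskip\medskipamount

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ddr}{\mathrm{d}}
\renewcommand{\epsilon}{\varepsilon}

\title{\bf A short proof of the exponential limit theorem for continuous-state branching processes with immigration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(Y_t,t\geq 0)$ be a continuous-state branching process with immigration, with non-critical branching mechanism $\Psi$ and with immigration mechanism $\Phi$ satisfying $\int_0\frac{\Phi(u)}{|\Psi(u)|}\ddr u=\infty$. Write $r_t$ for the Laplace exponent of $Y_t$ when the process starts from $0$. Foucart, Ma and Yuan showed that $r_t(1/Y_t)$ converges in law to a standard exponential variable. A short proof of their theorem is given. It evaluates the Laplace transform and its derivative at one point, makes no distinction between subcritical and supercritical branching, and needs no continuity theorem. It yields an explicit error bound, and applies to two classes of critical processes without regular variation of $\Psi$.
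\end{abstract}

\noindent{\bf Key words.} Continuous-state branching processes, Immigration, Non-linear renormalization, Tauberian inequality, Rate of convergence.

\section{Introduction}\label{intro}

Continuous-state branching processes with immigration (CBI) go back to Kawazu and Watanabe \cite{KW}. The law of such a process $(Y_t,t\geq0)$ is determined by its starting point, a branching mechanism $\Psi$ and an immigration mechanism $\Phi$. We are concerned with its long-term behaviour when immigration is strong, in the sense that
\begin{equation}\label{div}
\int_0\frac{\Phi(u)}{|\Psi(u)|}\,\ddr u=\infty .
\end{equation}

The first limit theorems under \eqref{div} were announced by Pinsky \cite{Pinsky}. For Galton--Watson processes, Cohn \cite{Cohn} ruled out linear renormalizations and Pakes \cite{Pakes} obtained non-linear ones in several regimes. Foucart, Ma and Yuan \cite[Section 3.2]{FMY} then found a single statement valid for every non-critical CBI process satisfying \eqref{div}: if $r_t$ is the Laplace exponent of $Y_t$ for the process started from $0$, then
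\begin{equation}\label{limit}
r_t(1/Y_t)\overset{d}{\longrightarrow}\mathrm{e}_1\quad\text{as }t\to\infty,
\end{equation}
whatever the starting point, where $\mathrm{e}_1$ is a standard exponential variable. This is in the spirit of Darling's theorem \cite{Darling} on sums with slowly varying tails. Under regular variation assumptions on the immigration, functional limit theorems are due to Iksanov and Kabluchko \cite{IK} in the discrete setting and to Foucart and Yuan \cite{FY} in the continuous one. The only proof of \eqref{limit} in full generality that we know of is the original one.

The purpose of this note is to give a simpler proof (Theorem \ref{main}). Let $v_t(\lambda)$ be the flow driven by $-\Psi$. The argument of \cite{FMY} first studies this flow for large $t$, separately in the subcritical and supercritical cases, in order to control the inverse $c_t$ of $r_t$. It then computes the limit of $\E_x[e^{-\theta c_t(a)Y_t}]$ for every $\theta>0$. This requires splitting $r_t(\theta c_t(a))$ into three integrals, comparing the trajectories issued from $c_t(a)$ and $\theta c_t(a)$, and proving that three error terms vanish. The continuity theorem for laws on $[0,\infty]$ concludes.

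We use instead the pointwise inequality
\[
\big|\mathbf 1_{\{y<1\}}-e^{-y}\big|\leq 2ye^{-y},\qquad y\geq 0.
\]
It bounds the gap between a distribution function and a Laplace transform by the derivative of that transform \emph{at the same point}. For a CBI process this derivative is explicit. The parameter $\theta$, the second trajectory, the splitting and the continuity theorem therefore all disappear. The study of the flow for large $t$ is replaced by one observation, which does not depend on the direction in which the flow moves: a trajectory that visits $[\epsilon,\infty)$ either stays above a lower level $\eta$ or crosses $[\eta,\epsilon]$, and both make $r_t$ large.

From \cite{FMY} we keep the idea of working at the point where $r_t$ equals $a$, that of showing that this point and its image under the flow are small, and the use of non-criticality through $|\Psi(u)|\geq hu$. None of the results of that paper is used. Comparing an indicator with an exponential kernel is a device as old as Tauber's theorem \cite{Tauber}, see Korevaar \cite{Korevaar}, and we claim no novelty for the inequality itself.

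\textbf{Notation:} The symbols $\P_x$ and $\E_x$ refer to the process started from $x\geq0$, and $\overset{d}{\longrightarrow}$ stands for convergence in law. Condition \eqref{div} means that the integrand is not integrable near $0$. Primes on $v_t$ and $r_t$ are derivatives in $\lambda$. We set $1/0=\infty$.

Section \ref{prelim} collects the definitions and the inequality above. The theorem is proved in Section \ref{noncritical}. Section \ref{critical}, which is not needed for that proof, carries the argument over to some critical mechanisms.

\section{Preliminaries}\label{prelim}

The mechanisms are the functions of $q\geq0$ given by
\[
\Psi(q)=bq+\frac{\sigma^2}{2}q^2+\int_0^\infty(e^{-qz}-1+qz)\,\pi(\ddr z),\qquad
\Phi(q)=\beta q+\int_0^\infty(1-e^{-qz})\,\nu(\ddr z),
\]
where $b\in\mathbb R$, $\sigma,\beta\geq0$, and the measures $\pi,\nu$ on $(0,\infty)$ integrate $z\wedge z^2$ and $1\wedge z$ respectively. We assume $\Phi\not\equiv0$, so that $\Phi$ is continuous, concave and strictly increasing, with $\Phi(0)=0$. One has $\Psi(u)/u\to b$ as $u\to0$, and $\Psi$ is called critical when $b=0$.

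The CBI$(\Psi,\Phi)$ process is the $[0,\infty)$-valued Markov process such that, for $x,t,\lambda\geq0$,
\begin{equation}\label{laplace}
\E_x[e^{-\lambda Y_t}]=e^{-xv_t(\lambda)-r_t(\lambda)},\qquad r_t(\lambda):=\int_0^t\Phi(v_s(\lambda))\,\ddr s,
\end{equation}
where $v$ is the flow of the differential equation
\begin{equation}\label{ode}
\frac{\partial}{\partial s}v_s(\lambda)=-\Psi(v_s(\lambda)),\qquad v_0(\lambda)=\lambda .
\end{equation}
See \cite{KW} or Chapter 3 of Li \cite{Li}. The same formula with $\Phi\equiv0$ defines the process without immigration. We need nothing about CBI processes beyond \eqref{laplace} and \eqref{ode}.

Fix $t>0$. By \eqref{laplace}, $e^{-v_t}$ and $e^{-r_t}$ are Laplace transforms of laws on $[0,\infty)$. Hence $v_t$ and $r_t$ vanish at $0$, are continuous, non-decreasing and concave, and are smooth on $(0,\infty)$. In particular $\lambda v_t'(\lambda)\leq v_t(\lambda)$. Since $r_t(\lambda)>0$ for $\lambda>0$, the law of $Y_t$ under $\P_0$ is not the point mass at $0$, so $r_t$ is strictly increasing. We put $r_t(\infty):=\lim_{\lambda\to\infty}r_t(\lambda)$.

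Each trajectory $s\mapsto v_s(\lambda)$ is continuous and monotone, as it solves an autonomous equation on the line. When $\Psi(\lambda)\neq0$, the substitution $u=v_s(\lambda)$ gives $r_t(\lambda)=\int_{v_t(\lambda)}^{\lambda}\frac{\Phi(u)}{\Psi(u)}\ddr u$. Finally, the flow property gives $r_t(v_s(\lambda))=\int_s^{s+t}\Phi(v_w(\lambda))\,\ddr w$. Differentiating at $s=0$, we get the classical identity
\begin{equation}\label{forward}
\Psi(\lambda)\,r_t'(\lambda)=\Phi(\lambda)-\Phi(v_t(\lambda)),\qquad\lambda>0.
\end{equation}

\begin{lemma}\label{tauber}
For any random variable $Y$ in $[0,\infty)$ and any $\lambda>0$,
\[
\big|\P(\lambda Y<1)-\E[e^{-\lambda Y}]\big|\leq 2\,\E[\lambda Ye^{-\lambda Y}].
\]
\end{lemma}

\begin{proof}
If $y\geq1$, then $e^{-y}\leq ye^{-y}$. If $0\leq y<1$, then $1-e^{-y}=(e^y-1)e^{-y}\leq2ye^{-y}$. Thus $|\mathbf 1_{\{y<1\}}-e^{-y}|\leq2ye^{-y}$ for all $y\geq0$. Put $y=\lambda Y$ and take expectations.
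\end{proof}

\section{Results}\label{results}

\subsection{The limit in law for non-critical CBIs}\label{noncritical}

\begin{theorem}\label{main}
Suppose that $b\neq0$ and that \eqref{div} holds. For every $x\geq0$, under $\P_x$,
\[
r_t(1/Y_t)\overset{d}{\longrightarrow}\mathrm e_1\quad\text{as }t\to\infty .
\]
More precisely, let $h,\epsilon>0$ be such that $|\Psi(u)|\geq hu$ on $(0,\epsilon]$, and let $a>0$, $\eta\in(0,\epsilon)$ and $t>0$ satisfy
\begin{equation}\label{choice}
\int_\eta^\epsilon\frac{\Phi(u)}{|\Psi(u)|}\,\ddr u>a\qquad\text{and}\qquad t\,\Phi(\eta)>a .
\end{equation}
Then
\begin{equation}\label{bound}
\big|\P_x\big(r_t(1/Y_t)>a\big)-e^{-a}\big|\leq e^{-a}\Big(3x\epsilon+\frac{2\Phi(\epsilon)}{h}\Big).
\end{equation}
\end{theorem}

\begin{proof}
It suffices to prove \eqref{bound}. Indeed, $h=|b|/2$ is admissible for all small $\epsilon$. Given $a$ and such an $\epsilon$, condition \eqref{div} provides an $\eta$ for which \eqref{choice} holds for all large $t$. The convergence follows by letting $t\to\infty$ and then $\epsilon\to0$ in \eqref{bound}.

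Step 1: \emph{If $r_t(\lambda)\leq a$, then $v_s(\lambda)<\epsilon$ for all $s\in[0,t]$.} Suppose that the trajectory $(v_s(\lambda),0\leq s\leq t)$ visits $[\epsilon,\infty)$. If it stays in $[\eta,\infty)$, then $r_t(\lambda)\geq t\Phi(\eta)>a$. Otherwise it crosses $[\eta,\epsilon]$, upwards or downwards, and the substitution $u=v_s(\lambda)$ during the crossing gives $r_t(\lambda)\geq\int_\eta^\epsilon\frac{\Phi(u)}{|\Psi(u)|}\ddr u>a$. This proves the claim.

In particular $r_t(\epsilon)>a$, so we may fix $\lambda\in(0,\epsilon)$ with $r_t(\lambda)=a$. For this $\lambda$ we have $v_t(\lambda)<\epsilon$.

Step 2: Since $r_t$ is strictly increasing, $\{r_t(1/Y_t)>a\}=\{\lambda Y_t<1\}$. By \eqref{laplace} and its derivative in $\lambda$,
\begin{align*}
\big|\E_x[e^{-\lambda Y_t}]-e^{-a}\big|&=e^{-a}\big(1-e^{-xv_t(\lambda)}\big)\leq e^{-a}x\epsilon,\\
\E_x[\lambda Y_te^{-\lambda Y_t}]&=\big(x\lambda v_t'(\lambda)+\lambda r_t'(\lambda)\big)e^{-xv_t(\lambda)-a}\leq e^{-a}\big(x\epsilon+\lambda r_t'(\lambda)\big).
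\end{align*}
Lemma \ref{tauber} therefore gives
\begin{equation}\label{general}
\big|\P_x\big(r_t(1/Y_t)>a\big)-e^{-a}\big|\leq e^{-a}\big(3x\epsilon+2\lambda r_t'(\lambda)\big).
\end{equation}
Both $\lambda$ and $v_t(\lambda)$ are below $\epsilon$, so by \eqref{forward},
\begin{equation}\label{slope}
\lambda r_t'(\lambda)=\frac{\lambda}{|\Psi(\lambda)|}\,\big|\Phi(\lambda)-\Phi(v_t(\lambda))\big|\leq\frac{\Phi(\epsilon)}{h},
\end{equation}
and \eqref{bound} is proved.
\end{proof}

\begin{remark}\label{conventions}
Step 1 shows that $r_t(\epsilon)\to\infty$ for small $\epsilon$. Hence $\E_x[e^{-\epsilon Y_t}]\to0$, and $Y_t\to\infty$ in probability. The convergence in Theorem \ref{main} is thus unaffected by the meaning given to $\int_{v_t(1/Y_t)}^{1/Y_t}\frac{\Phi(u)}{\Psi(u)}\ddr u$ when $Y_t=0$ or when $1/Y_t$ is the positive root of $\Psi$.
\end{remark}

\begin{remark}
The bound \eqref{bound} gives rates of convergence. Suppose for instance that $\Phi(u)\ln(1/u)$ stays between two positive constants near $0$, as it does in the regime (L) of \cite{FMY}. Given $a$, take $\eta=e^{-pt}$ and $\epsilon=e^{-qt}$. If $p$ and then $q/p$ are chosen small enough, \eqref{choice} holds for all large $t$. It follows that $\P_x(r_t(1/Y_t)>a)=e^{-a}+O(1/t)$.
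\end{remark}

The same estimate explains why no linear renormalization exists, and so recovers \cite[Corollary 1]{FMY}.

\begin{corollary}
Under the assumptions of Theorem \ref{main}, for all $x\geq0$ and $M>1$,
\begin{equation}\label{spread}
\sup_{\lambda>0}\P_x\big(1/M\leq\lambda Y_t\leq M\big)\underset{t\to\infty}{\longrightarrow}0 .
\end{equation}
Hence, for any positive function $\kappa$, a limit in law of $\kappa(t)Y_t$ can only charge $0$ and $\infty$. If $\tilde Y$ is an independent copy of $Y$, then $Y_t/\tilde Y_t$ converges in law on $[0,\infty]$ to a variable equal to $0$ or $\infty$, each with probability $1/2$.
\end{corollary}

\begin{proof}
Let $F=xv_t+r_t$, so that $\E_x[\lambda Y_te^{-\lambda Y_t}]=\lambda F'(\lambda)e^{-F(\lambda)}$. Take $a\geq1$ and $h,\epsilon,\eta,t$ as in Theorem \ref{main}. If $r_t(\lambda)\leq a$, this expectation is at most $x\epsilon+\Phi(\epsilon)/h$, by Step 1 and the computation \eqref{slope}. If $r_t(\lambda)>a$, it is at most $F(\lambda)e^{-F(\lambda)}\leq ae^{-a}$, by concavity of $F$. It therefore tends to $0$ uniformly in $\lambda$. This gives \eqref{spread}, because $ye^{-y}$ is bounded away from $0$ on $[1/M,M]$, and the claim on $\kappa(t)Y_t$ follows.

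By Remark \ref{conventions}, the event $\{Y_t\tilde Y_t=0\}$ may be ignored. Conditioning on $\tilde Y_t$ and using \eqref{spread}, we see that $Y_t/\tilde Y_t$ lies in $[1/M,M]$ with vanishing probability. By symmetry, the remaining mass is shared equally between $(0,1/M)$ and $(M,\infty)$.
\end{proof}

\subsection{The critical case}\label{critical}

Let now $b=0$ and $\Psi\not\equiv0$, so that $\Psi>0$ on $(0,\infty)$. Condition \eqref{div} alone no longer implies \eqref{limit}. For example, if $\Psi(u)=u^2$ and $\Phi(u)=u$, then $r_t(\lambda)=\ln(1+\lambda t)$, and under $\P_0$ the variable $r_t(1/Y_t)$ has the law of $\ln(1+1/\mathrm e_1)$ for every $t>0$. However, non-criticality entered the proof above only in \eqref{slope}, and other bounds on $\lambda r_t'(\lambda)$ can take its place.

\begin{theorem}\label{crit}
Suppose that $b=0$, $\Psi\not\equiv0$ and \eqref{div} holds. Then \eqref{limit} holds under $\P_x$, for every $x\geq0$, in each of the following cases:
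\begin{itemize}
\item[i)] $u\Phi(u)/\Psi(u)\to0$ as $u\to0$;
\item[ii)] $\Phi$ is slowly varying at $0$, that is, $\Phi(cu)/\Phi(u)\to1$ as $u\to0$ for all $c>0$.
\end{itemize}
\end{theorem}

\begin{remark}
The critical case is treated in \cite[Section 3.4]{FMY} for regularly varying $\Psi$. Exponential limits appear there in regime (S) and in regime (F) with $\delta=0$, which fall under i) and ii) respectively. General critical mechanisms are allowed in \cite{FY}, under a hypothesis on $\Phi$ stronger than ii) and with a functional conclusion.
\end{remark}

\begin{proof}
Fix $a,\epsilon>0$ and take $\eta,t$ as in \eqref{choice}. Step 1 and \eqref{general} remain valid. It is enough to bound $\lambda r_t'(\lambda)$, where $r_t(\lambda)=a$, by a quantity that is independent of $t$ and vanishes as $\epsilon\to0$.

i) By \eqref{forward}, $\lambda r_t'(\lambda)\leq\sup_{0<u\leq\epsilon}u\Phi(u)/\Psi(u)$.

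ii) By concavity, $u\Phi'(u)\leq2(\Phi(u)-\Phi(u/2))$. Hence $\gamma(\epsilon):=\sup_{0<u\leq\epsilon}u\Phi'(u)/\Phi(u)$ tends to $0$ with $\epsilon$. The trajectory stays in a compact subset of $(0,\epsilon)$ up to time $t$, so we may differentiate under the integral defining $r_t$. Since $\lambda v_s'(\lambda)\leq v_s(\lambda)$,
\[
\lambda r_t'(\lambda)=\int_0^t\Phi'(v_s(\lambda))\,\lambda v_s'(\lambda)\,\ddr s\leq\gamma(\epsilon)\int_0^t\Phi(v_s(\lambda))\,\ddr s=a\,\gamma(\epsilon).\qedhere
\]
\end{proof}

We have assumed throughout that the branching has finite mean. It is pointed out at the end of \cite{FMY} that \eqref{limit} remains true, under \eqref{div}, for non-explosive processes with $\Psi'(0+)=-\infty$. The proof of Theorem \ref{main} covers them as well: \eqref{laplace} and \eqref{ode} still hold, $Y_t$ is finite, and $|\Psi(u)|\geq u$ near $0$, so one may take $h=1$.

\end{document}
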